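\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\alph*), font=\normalfont\bfseries}
\allowdisplaybreaks

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tav}{t_{\mathrm{av}}}
\newcommand{\Drw}{D_{\mathrm{rw}}}
\newcommand{\Dav}{D_{\mathrm{av}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

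\title{Edge-averaging dynamics on finite graphs:\\ mixing, cutoff and consensus from the random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the edge-averaging process on a connected graph with $n$ vertices with the random walk that describes its mean.

On every graph of maximal degree $\Delta$, the $L^1$ mixing time of the averaging process lies between the mixing time $\tmix$ of the walk and $C\log(2\Delta)\,\tmix$. The factor $\log(2\Delta)$ is optimal. In particular, the two times have the same order on all graphs of bounded degree.

On vertex-transitive graphs, the whole mixing profile of the averaging process lags behind that of the walk by only $O(\log n)$. On edge-transitive graphs of average degree $\bar d$, the lag is $O(\log n/\bar d)$. Whenever $\tmix$ is of larger order than this bound, the averaging process has cutoff if and only if the walk does, and at the same time.

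Finally, for i.i.d.\ initial opinions in the unit ball of $L^p$, we determine the largest expected $\epsilon$-consensus time on every vertex-transitive graph, up to factors depending only on $p$ and $\epsilon$.
\end{abstract}

\section{Introduction}

\subsection{Problem setting}

Let $G=(V,E)$ be a finite, connected, simple graph with $n\ge2$ vertices, maximal degree $\Delta$ and average degree $\bar d$. In the {\bf edge-averaging process}, each vertex $v$ holds an opinion $f_t(v)\in\mathbb R$. The edges carry independent Poisson clocks of rate $1$, and a ring replaces the two opinions on the edge by their mean.

The dynamics is linear, so $f_t=M_t^Tf_0$ for a random doubly stochastic matrix $M_t$. Its mean is
\[
P_t:=\E M_t=\exp(-tL/2),
\]
where $L$ is the graph Laplacian. This is the heat kernel of the random walk that crosses each incident edge at rate $1/2$. Let $\pi$ be the uniform distribution on $V$, and define
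\[
\Drw(t):=\max_{v}\|P_t(v,\cdot)-\pi\|_{\TV},\qquad
\Dav(t):=\max_{v}\E\|M_t(v,\cdot)-\pi\|_{\TV}.
\]
Both functions are non-increasing. By convexity, $2\Dav(t)$ is the largest expected $\ell^1$ distance between $f_t$ and its limit, over all $f_0$ with $\|f_0\|_1\le1$. The {\bf mixing times} are
\[
\tmix(\epsilon):=\inf\{t:\Drw(t)\le\epsilon\},\qquad
\tav(\epsilon):=\inf\{t:\Dav(t)\le\epsilon\},
\]
and we omit $\epsilon$ when it equals $1/4$. The {\bf $\epsilon$-consensus time} is
\[
\tau_\epsilon:=\inf\{t\ge0:\osc f_t\le\epsilon\},\qquad \osc f:=\max f-\min f .
\]

\begin{Fact}\label{fact:lower}
On every graph, $\Dav(t)\ge\Drw(t)$ for all $t$, and $\tav\ge\log n/(4\bar d)$.
\end{Fact}

The first bound is Jensen's inequality. The second is due to Movassagh, Szegedy and Wang \cite{MSW}, and we recall a proof in Section \ref{sec:frag}. Upper bounds are harder, because a random measure can be far from uniform while its mean is uniform.

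\begin{Que}\label{que}
To what extent does the random walk determine the speed of convergence of the edge-averaging process?
\end{Que}

\subsection{Main results: comparison with the random walk}

Our first theorem applies to every graph.

\begin{Thm}\label{thm:general}
There is a universal constant $C$ such that, for every finite connected graph and every $\epsilon\in(0,1)$,
\[
\tmix(\epsilon)\le\tav(\epsilon)\le C\log(2\Delta)\log(2/\epsilon)\,\tmix .
\]
In particular, $\tav\asymp\tmix$ on graphs of bounded degree.
\end{Thm}

The factor $\log(2\Delta)$ is attained on the complete graph, where $\tmix\asymp1/n$ and $\tav\ge\log n/(4n)$.

On symmetric graphs the loss is only additive. Let
\[
d_*:=\frac2n\min\bigl\{|\mathcal O|:\ \mathcal O\text{ is an orbit of }\operatorname{Aut}(G)\text{ on }E\bigr\}.
\]
Then $d_*\ge1$ if $G$ is vertex-transitive, and $d_*=\bar d$ if $G$ is edge-transitive.

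\begin{Thm}\label{thm:lag}
For every finite connected graph, every $t\ge0$ and every $\delta\in(0,1)$,
\[
\Dav\Bigl(t+\frac{22\log n}{\delta^2d_*}\Bigr)\le\Drw(t)+\delta .
\]
\end{Thm}

Along a sequence of graphs, a process has {\bf cutoff} at times $t_n$ if its distance at time $ct_n$ tends to $1$ for every $c<1$ and to $0$ for every $c>1$.

\begin{Coro}\label{cor:cutoff}
\leavevmode
\begin{enumerate}
\item Consider a sequence of graphs with $d_*\tmix/\log n\to\infty$, for example vertex-transitive graphs with $\tmix/\log n\to\infty$. The averaging process has cutoff at times $t_n$ if and only if the random walk has cutoff at times $t_n$.
\item On all edge-transitive graphs, $\tav\asymp\tmix+\log n/\bar d$, with universal constants.
\end{enumerate}
\end{Coro}

Part (a) turns cutoff theorems for walks into cutoff theorems for averaging. For instance, on the Cayley graph of $S_m$ generated by adjacent transpositions, the averaging process has cutoff at time $\pi^{-2}m^2\log m$, by Lacoin's theorem \cite{Lacoin} for the walk. On the $k$-th Cartesian power of a fixed connected vertex-transitive graph $G_0$, we have $d_*\ge k$. There the averaging process has cutoff at time $\log k/\lambda$, where $\lambda$ is the spectral gap of the Laplacian of $G_0$, by \cite[Theorem 20.7]{LP}.

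Our last theorem concerns random initial opinions. For $p\in[1,\infty)$, let
\[
\mathcal T_{p,\epsilon}(G):=\sup\bigl\{\E\tau_\epsilon:\ (f_0(v))_{v\in V}\text{ i.i.d.},\ \E|f_0(v)|^p\le1\bigr\},
\]
where $f_0$ is independent of the clocks. Define
\[
T(x):=\inf\Bigl\{t:\max_vP_t(v,v)\le\frac1n+\frac1x\Bigr\},\qquad
\Gamma_p(G):=\sup_{n^{1/p}\le x\le4n}\frac{n}{x^p}\,T(x).
\]

\begin{Thm}\label{thm:consensus}
For each $p\in[1,\infty)$ and $\epsilon\in(0,1]$, there is $C=C(p,\epsilon)$ such that every connected graph with $n\ge C$ vertices satisfies
\[
\mathcal T_{p,\epsilon}(G)\le C\,\Gamma_p(G).
\]
If $G$ is also vertex-transitive, of any degree, then $\mathcal T_{p,\epsilon}(G)\ge C^{-1}\Gamma_p(G)$.
\end{Thm}

\begin{Remark}
On tori of fixed dimension $k\ge2$, we have $T(x)\asymp x^{2/k}$ in the relevant range, so $\mathcal T_{p,\epsilon}\asymp n^{2/(kp)}$. On the hypercube, $\mathcal T_{p,\epsilon}\asymp1$ for $p>1$, while $\mathcal T_{1,\epsilon}\asymp\log\log n$. On expanders of bounded degree, $\mathcal T_{p,\epsilon}\asymp\log n$. This last lower bound needs no symmetry: with uniform $\pm1$ opinions, vertices of both signs are typically untouched until time $c\log n$.
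\end{Remark}

\subsection{Related works}

Spectral arguments, which go back to Boyd, Ghosh, Prabhakar and Shah \cite{BGPS} and to Aldous and Lanoue \cite{AL}, place $\tav$ between $ct_{\rm rel}$ and $Ct_{\rm rel}\log n$, where $t_{\rm rel}$ is the relaxation time of the walk. There are also upper bounds through log-Sobolev and entropy constants \cite{AL,CQS}. Movassagh, Szegedy and Wang \cite{MSW} found the order of $\tav$ for several families, and conjectured that $\tav\asymp t_{\rm rel}+\log n/\bar d$ on our time scale. The hypercube is a counterexample \cite{CQS}. Our results show that the conjecture holds for bounded-degree graphs and for edge-transitive graphs once $t_{\rm rel}$ is replaced by $\tmix$. Remark \ref{rem:spider} shows that this corrected form still fails for some trees.

Cutoff in $L^1$ has been proved for particular families. Chatterjee, Diaconis, Sly and Zhang \cite{CDSZ} treated the complete graph. The walk has no cutoff there, so the hypothesis of Corollary \ref{cor:cutoff}(a) cannot be dropped. Caputo, Quattropani and Sau treated hypercubes and complete bipartite graphs \cite{CQS}, and proved $L^2$ cutoff on random regular graphs \cite{CQS2}. Quattropani and Sau \cite{QS} showed that there is no cutoff on graphs satisfying a Nash inequality. Yao and Zhang \cite{YZ} recently proved $L^1$ cutoff on random regular graphs, at a time exceeding that of the walk by a constant factor. They also gave a cutoff criterion in terms of a size-biased coordinate of the averaging process, and they point to the question for general graphs as outstanding.

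For i.i.d.\ opinions, bounds on $\E\tau_\epsilon$ that are uniform over graphs were proved by Elboim, Peres and Peretz \cite{EPP} in $L^\infty$ and by Zuo \cite{Zuo} in $L^p$. Zuo asked for sharp graph-dependent bounds, in particular on lattices and expanders. Theorem \ref{thm:consensus} gives them for fixed $\epsilon$. Its proof uses the truncation and the three-point test distribution from \cite{Zuo}.

Our basic tool is the martingale obtained by revealing the clocks in time order. Yao and Zhang \cite{YZ} used it to bound from below the entropy gap between the two processes on a regular tree, and related $L^2$ identities appear in \cite{QS}. We bound such gaps from above, by the entropy that the averaging process itself dissipates. The decomposition into three time blocks in Section \ref{sec:general} resembles arguments for walks on sparse random graphs, such as \cite{BS}.

\section{Fragmentation process and the heat kernel}\label{sec:frag}

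Measures are row vectors and functions are column vectors. For a measure $\mu$, the {\bf fragmentation process} is $\mu_t:=\mu M_t$. Fix an orientation of each edge $e=\{v,v'\}$, and write $\nabla_eg:=g(v)-g(v')$. The matrix $M_t$ is the time-ordered product of the symmetric matrices
\[
W_e:=I-\tfrac12(\mathbf e_v-\mathbf e_{v'})(\mathbf e_v-\mathbf e_{v'})^T
\]
over the rings in $[0,t]$. Products over disjoint time intervals are independent. By time reversal, $M_t^T$ has the same law as $M_t$.

Fix $t>0$, and put
\[
\nu_s:=\mu_sP_{t-s},\qquad
\xi_{e,s}(w):=-\tfrac12\,\nabla_e\mu_s\,\nabla_eP_{t-s}(\cdot,w),\qquad 0\le s\le t .
\]
When $e$ rings, $\nu_s$ jumps by $\xi_{e,s-}$. Between rings, its derivative is $\frac12\mu_sLP_{t-s}=-\sum_e\xi_{e,s}$. Thus $(\nu_s)$ is a martingale that starts at $\mu P_t$ and ends at $\mu_t$.

For a convex function $\Phi$, write
\[
\Phi[\nu]:=\sum_{w}\Phi(\nu(w)),\qquad B_\Phi(z',z):=\Phi(z')-\Phi(z)-\Phi'(z)(z'-z)\ge0 .
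\]

\begin{Lemma}\label{lem:reveal}
Let $\mu$ be a probability measure, and let $\Phi$ be convex and continuous on $[0,1]$ and $C^1$ on $(0,1]$. Then
\[
\E\Phi[\mu_t]-\Phi[\mu P_t]=\int_0^t\E\sum_{e\in E}\sum_{w\in V}B_\Phi\bigl(\nu_s(w)+\xi_{e,s}(w),\,\nu_s(w)\bigr)\dd s .
\]
\end{Lemma}

\begin{proof}
For $s\le t'<t$, the entries of $\nu_s$ are bounded away from $0$. The jumps and the derivative of $\nu_s$ were computed above, so Dynkin's formula expresses $\E\Phi[\nu_{t'}]-\Phi[\nu_0]$ as the stated integral over $[0,t']$. Let $t'\uparrow t$, using bounded and monotone convergence.
\end{proof}

To estimate one term of this sum, fix $s<t$, $e=\{v,v'\}$ and $w$, and set
\begin{gather*}
a:=\mu_s(v),\quad a':=\mu_s(v'),\quad b:=P_{t-s}(v,w),\quad b':=P_{t-s}(v',w),\\
A:=a+a',\quad \alpha:=\frac{a-a'}{a+a'},\quad\beta:=\frac{b-b'}{b+b'},\quad m:=\frac{A(b+b')}2 .
\end{gather*}
Terms with $A=0$ vanish and are omitted throughout. We have $|\alpha|\le1$, $|\beta|<1$ and $ab+a'b'=m(1+\alpha\beta)$. Hence
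\begin{equation}\label{eq:local}
\nu_s(w)=R+m(1+\alpha\beta),\qquad\nu_s(w)+\xi_{e,s}(w)=R+m,
\end{equation}
where $R\ge0$ is the contribution of the vertices outside $e$.

For a probability measure $\mu$, define
\[
\Ent\mu:=\sum_v\mu(v)\log\bigl(n\mu(v)\bigr)\in[0,\log n],\qquad
\mathcal I(\mu):=\sum_{\{v,v'\}\in E}\frac{(\mu(v)-\mu(v'))^2}{\mu(v)+\mu(v')} .
\]
In the notation above, $\mathcal I(\mu_s)=\sum_eA\alpha^2$. A ring of $e$ lowers $\Ent\mu_s$ by
\begin{equation}\label{eq:drop}
\tfrac A2\bigl((1+\alpha)\log(1+\alpha)+(1-\alpha)\log(1-\alpha)\bigr)\in\bigl[\tfrac12A\alpha^2,\ A\log2\bigr].
\end{equation}
Consequently,
\begin{equation}\label{eq:dissipation}
\int_0^t\E\,\mathcal I(\mu_s)\dd s\le2\bigl(\Ent\mu-\E\Ent\mu_t\bigr)\le2\log n .
\end{equation}

\begin{proof}[Proof of the second bound in Fact \ref{fact:lower}]
Start from a unit mass at a uniformly random vertex. Then $\E\mu_s=\pi$, and \eqref{eq:drop} gives $\E\Ent\mu_t\ge\log n-t\bar d\log2$. On the other hand, suppose that $\|\mu-\pi\|_{\TV}=z$. Splitting $\mu$ into $\min(\mu,\pi)$ and the remainder, we get by convexity
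\begin{equation}\label{eq:fannes}
\Ent\mu\le-(1-z)\log(1-z)+z\log n\le\ee^{-1}+z\log n .
\end{equation}
Thus $\tav\,\bar d\log2\ge\frac34\log n-\ee^{-1}$, which implies the bound for all $n\ge2$.
\end{proof}

The next lemma says that $M_t$ is close to $P_t$ when it is tested against spread-out vectors on both sides. The estimates do not depend on $t$ or on $G$.

\begin{Lemma}\label{lem:bilinear}
Let $\mu$ be a row vector and $\eta$ a column vector, both deterministic with entries in $[0,\theta]$. Then
\[
\Var(\mu M_t\eta)\le\tfrac14\theta^2\|\eta\|_2^2 .
\]
If also $\|\eta\|_1\le1$, then the variance is at most $\theta^3/4$, and for $z>0$,
\[
\PP\bigl(|\mu M_t\eta-\mu P_t\eta|\ge z\bigr)\le2\exp\Bigl(-\frac{z^2}{\theta^3/2+\theta^2z/3}\Bigr).
\]
\end{Lemma}

\begin{proof}
The entries of $\mu_s$ and of $P_r\eta$ stay in $[0,\theta]$. So the martingale $\nu_s\eta$ has jumps of size at most $\theta^2/2$. Its predictable quadratic variation is
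\[
\frac14\int_0^t\sum_e(\nabla_e\mu_s)^2(\nabla_eP_{t-s}\eta)^2\dd s
\le\frac{\theta^2}4\int_0^t\sum_e(\nabla_eP_r\eta)^2\dd r\le\frac{\theta^2}4\|\eta\|_2^2,
\]
because $\frac{\mathrm d}{\mathrm dr}\|P_r\eta\|_2^2=-\sum_e(\nabla_eP_r\eta)^2$. This proves the variance bounds.

The tail bound is Freedman's inequality in continuous time (see \cite{DZ}). It states that a martingale with jumps at most $c$ and predictable quadratic variation at most $\Sigma$ deviates by $z$ with probability at most $2\exp(-z^2/(2\Sigma+2cz/3))$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

We first show that the expected entropy contracts by a constant factor in time $O(\log(2\Delta)\,\tmix)$. Since the entropy starts at $\log n$, this alone would lose a factor $\log\log n$. We therefore use it only to spread the mass over $n^{3/4}$ vertices, and finish with Lemma \ref{lem:bilinear}.

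The degree enters through the following lemma. A pointwise estimate of the same type, for large times, appears in \cite{Salez}.

\begin{Lemma}\label{lem:KL}
For adjacent vertices $v,v'$ and $r>0$,
\[
\sum_wP_r(v,w)\log\frac{P_r(v,w)}{P_r(v',w)}\le\log\Bigl(\Delta+\frac2r\Bigr).
\]
\end{Lemma}

\begin{proof}
The matrix $K:=I-L/\Delta$ is stochastic, and $K(v',v)=1/\Delta$. Let $(\omega_k)$ be the Poisson distribution with mean $\lambda:=\Delta r/2$. Then
\[
P_r(v,w)=\sum_{k\ge0}\omega_kK^k(v,w),\qquad P_r(v',w)\ge\sum_{k\ge0}\frac{\omega_{k+1}}\Delta K^k(v,w).
\]
Apply the log-sum inequality for each $w$, sum over $w$, and use Jensen's inequality. The sum in the lemma is then at most
\[
\sum_k\omega_k\log\frac{\Delta(k+1)}\lambda\le\log\frac{\Delta(\lambda+1)}\lambda=\log\Bigl(\Delta+\frac2r\Bigr).\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:entropy}
For every probability measure $\mu$ and $t>0$,
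\[
\E\Ent\mu_t\le\Ent(\mu P_t)+\int_0^t\log\Bigl(\Delta+\frac2{t-s}\Bigr)\,\E\,\mathcal I(\mu_s)\dd s .
\]
\end{Prop}

\begin{proof}
Apply Lemma \ref{lem:reveal} with $\Phi(z)=z\log(nz)$. Since $\Phi''$ is decreasing, removing $R$ from both arguments in \eqref{eq:local} can only increase $B_\Phi$. So the term indexed by $(e,w)$ is at most
\begin{align*}
m\bigl(\alpha\beta-\log(1+\alpha\beta)\bigr)
&\le m\alpha^2\sum_{k\ge2}\frac{|\beta|^k}k
\le m\alpha^2\sum_{j\ge1}\frac{\beta^{2j}}j\\
&\le m\alpha^2\beta\log\frac{1+\beta}{1-\beta}
=\frac{A\alpha^2}2\,(b-b')\log\frac b{b'} .
\end{align*}
Use Lemma \ref{lem:KL} for both orders of $v,v'$. The sum over $w$ is then at most $A\alpha^2\log(\Delta+2/(t-s))$. Summing over $e$ completes the proof.
\end{proof}

We need a standard lower bound on the heat kernel. If $\Drw(t)\le1/2$, then symmetry and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:sep}
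P_{2t}(v,w)\ge\frac1n\Bigl(\sum_u\min\bigl(P_t(v,u),P_t(w,u)\bigr)\Bigr)^2\ge\frac{(1-2\Drw(t))^2}n .
\end{equation}

\begin{Coro}\label{cor:entropy}
There is a universal constant $C_0$ such that, with $t_1:=C_0\log(2\Delta)\,\tmix$,
\[
\E\Ent\mu_t\le2\,\ee^{-t/t_1}\Ent\mu
\]
for every probability measure $\mu$ and every $t\ge0$.
\end{Coro}

\begin{proof}
Let $t_0:=2\tmix$ and $H(t):=\E\Ent\mu_t$. For $t\ge t_0$, all entries of $P_t$ are at least $1/(4n)$ by \eqref{eq:sep}. Thus $\mu P_t=\frac14\pi+\frac34\mu P'$ for a doubly stochastic matrix $P'$. By convexity, $\Ent(\mu P_t)\le\frac34H(0)$.

Since $\Drw(t)\ge\ee^{-\Delta t/2}-1/2$, we have $t_0\ge1/\Delta$. Hence
\[
\frac1{t_0}\int_0^{t_0}\log\Bigl(\Delta+\frac2r\Bigr)\dd r\le\frac1{t_0}\int_0^{t_0}\log\frac{3\Delta t_0}r\dd r=1+\log(3\Delta)=:\kappa .
\]
The function $\log(\Delta+2/r)$ is positive and decreasing. So its integral over any interval of length at most $t_0$ is at most $\kappa t_0$.

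Now average Proposition \ref{prop:entropy} over $t\in[t_0,2t_0]$. Using \eqref{eq:dissipation} and the monotonicity of $H$, we obtain
\[
H(2t_0)\le\tfrac34H(0)+2\kappa\bigl(H(0)-H(2t_0)\bigr).
\]
That is, $H(2t_0)\le\bigl(1-\frac1{4+8\kappa}\bigr)H(0)$. This holds for every $\mu$, so we may iterate it by the Markov property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The lower bound is in Fact \ref{fact:lower}.

{\bf Case 1: $n\le(3/\epsilon)^8$.} Pinsker's inequality and Corollary \ref{cor:entropy} give
\[
\Dav(s)^2\le\ee^{-s/t_1}\log n\le8\,\ee^{-s/t_1}\log(3/\epsilon).
\]
This is at most $\epsilon^2$ for some $s=O(t_1\log(2/\epsilon))$.

{\bf Case 2: $n>(3/\epsilon)^8$.} Let $\theta:=n^{-3/4}$. For a probability vector $\mu$, let $\hat\mu$ be obtained by replacing the entries larger than $\theta$ by $0$. We have $\Ent\mu=\frac1n\sum_v\varphi(n\mu(v))$, where $\varphi(z):=z\log z-z+1\ge0$. Since $\log n\ge8$, it follows that
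\begin{equation}\label{eq:trim}
\Ent\mu\ge\bigl(\tfrac14\log n-1\bigr)\bigl(1-\|\hat\mu\|_1\bigr)\ge\tfrac18\bigl(1-\|\hat\mu\|_1\bigr)\log n .
\end{equation}

Take $s:=t_1\log(128/\epsilon)$ and $t:=2\tmix(\epsilon/16)$. Write $M_{2s+t}=M'MM''$, where the three independent factors correspond to time intervals of lengths $s$, $t$ and $s$. Fix $v,w$, and let $\mu:=M'(v,\cdot)$ and $\eta:=M''(\cdot,w)$. Each has the law of a fragmentation process at time $s$. By \eqref{eq:trim} and Corollary \ref{cor:entropy},
\[
\E\bigl(1-\|\hat\mu\|_1\bigr)\le\epsilon/8,\qquad\E\bigl(1-\|\hat\eta\|_1\bigr)\le\epsilon/8 .
\]
By \eqref{eq:sep}, $\hat\mu P_t\hat\eta\ge(1-\epsilon/4)\|\hat\mu\|_1\|\hat\eta\|_1/n$. Also $M_{2s+t}(v,w)\ge\hat\mu M\hat\eta$. Applying Lemma \ref{lem:bilinear} conditionally on $M'$ and $M''$, we get
\begin{align*}
\E\Bigl(\frac1n-M_{2s+t}(v,w)\Bigr)_+
&\le\E\Bigl(\frac1n-\hat\mu P_t\hat\eta\Bigr)_++\E\bigl|\hat\mu M\hat\eta-\hat\mu P_t\hat\eta\bigr|\\
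&\le\frac\epsilon{2n}+\frac{n^{-9/8}}2\le\frac\epsilon n .
\end{align*}
Summing over $w$ gives $\Dav(2s+t)\le\epsilon$. Finally, $t\le2\lceil\log_2(16/\epsilon)\rceil\tmix$ by the usual submultiplicativity for the walk \cite[Section 4.5]{LP}.
\end{proof}

\section{Proof of Theorem \ref{thm:lag}}

We bound the gap between the two mixing profiles after integrating it over all times. This turns the convolution in Lemma \ref{lem:reveal} into a product of two dissipations. That of the averaging process is $O(\log n)$, and that of the heat flow across a single edge is $O(1/d_*)$.

Fix $\delta\in(0,1)$, and define
\[
\Phi(z):=\frac1\delta\int_{1-\delta}^1\Bigl(\frac yn-z\Bigr)_+\dd y .
\]
This function is convex and vanishes on $[1/n,\infty)$. Its derivative takes values in $[-1,0]$ and is Lipschitz with constant $n/\delta$. For every probability measure $\nu$,
\begin{equation}\label{eq:PhiTV}
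\|\nu-\pi\|_{\TV}-\delta/2\le\Phi[\nu]\le\|\nu-\pi\|_{\TV}.
\end{equation}

\begin{Lemma}\label{lem:pointwise}
Let $\psi_A(z):=\min(nAz,4)$. In the notation of \eqref{eq:local},
\[
B_\Phi\bigl(\nu_s(w)+\xi_{e,s}(w),\,\nu_s(w)\bigr)\le\frac{A\alpha^2}{3\delta}\,(b-b')\bigl(\psi_A(b)-\psi_A(b')\bigr).
\]
\end{Lemma}

\begin{proof}
Denote the left side by $B$. We may assume that $b\ge b'$. The jump $\xi=\xi_{e,s}(w)$ then satisfies $|\xi|=\frac12A|\alpha|(b-b')$.

If $nAb\le4$, then $\psi_A(b)-\psi_A(b')=nA(b-b')$, and
\[
B\le\frac n{2\delta}\,\xi^2=\frac{A\alpha^2}{8\delta}\,(b-b')\bigl(\psi_A(b)-\psi_A(b')\bigr).
\]

If $nAb>4$, then $m>2/n$. So $B=0$ unless $m(1+\alpha\beta)=ab+a'b'<1/n$. This inequality forces both $|\alpha|>1/2$ and $nAb'<1$. The first gives $B\le|\xi|\le A\alpha^2(b-b')$, and the second gives $\psi_A(b)-\psi_A(b')\ge3$.
\end{proof}

\begin{Lemma}\label{lem:orbit}
Let $\psi:[0,1]\to[0,4]$ be continuous and non-decreasing. For every edge $e$,
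\[
S_e:=\int_0^\infty\sum_w\nabla_eP_r(\cdot,w)\;\nabla_e\psi\bigl(P_r(\cdot,w)\bigr)\dd r\le\frac{16}{d_*} .
\]
\end{Lemma}

\begin{proof}
Let $\Psi(z):=\int_0^z\psi$, fix $w$, and write $g_r:=P_r(\cdot,w)$. The heat equation gives
\[
\frac{\mathrm d}{\mathrm dr}\sum_v\Psi(g_r(v))=-\frac12\sum_e\nabla_eg_r\,\nabla_e\psi(g_r).
\]
The sum $\sum_v\Psi(g_r(v))$ is non-negative, and it equals $\Psi(1)\le4$ at $r=0$. Integrating in $r$ and summing over $w$, we find that $\sum_eS_e\le8n$. The numbers $S_e$ are non-negative and constant on each orbit of edges. Every orbit has at least $nd_*/2$ elements, so the bound follows.
\end{proof}

\begin{Prop}\label{prop:integrated}
For every probability measure $\mu$,
\[
\int_0^\infty\bigl(\E\Phi[\mu_t]-\Phi[\mu P_t]\bigr)\dd t\le\frac{32\log n}{3\delta d_*},
\]
and the integrand is non-negative.
\end{Prop}

\begin{proof}
Insert Lemma \ref{lem:pointwise} into Lemma \ref{lem:reveal}, integrate over $t$, and substitute $r=t-s$. All terms are non-negative, so we may first sum over $w$ and integrate over $r$, keeping $s$, $e$ and $\mu_s$ fixed. The numbers $A$ and $\alpha$ do not depend on $(r,w)$. Hence Lemma \ref{lem:orbit} applies with $\psi=\psi_A$, and the integral is at most
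\[
\frac{16}{3\delta d_*}\int_0^\infty\E\,\mathcal I(\mu_s)\dd s .
\]
Now use \eqref{eq:dissipation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lag}]
Fix $\mu$, and let $\ell:=22\log n/(\delta^2d_*)$. By Proposition \ref{prop:integrated}, some $t'\in[t,t+\ell]$ satisfies $\E\Phi[\mu_{t'}]\le\Phi[\mu P_{t'}]+\delta/2$. Monotonicity and \eqref{eq:PhiTV} give
\[
\E\|\mu_{t+\ell}-\pi\|_{\TV}\le\E\Phi[\mu_{t'}]+\frac\delta2\le\Phi[\mu P_{t'}]+\delta\le\|\mu P_t-\pi\|_{\TV}+\delta .
\]
Take the maximum over point masses $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cutoff}]
(a) If either process has cutoff at $t_n$, then $\Drw(2t_n)\to0$. Hence $t_n\ge\tmix/2$ eventually, and $\log n/d_*=o(t_n)$. For fixed $0<c<c'$, Theorem \ref{thm:lag} and Fact \ref{fact:lower} then give
\[
\Drw(c't_n)\le\Dav(c't_n)\le\Drw(ct_n)+o(1).
\]
So the other process also has cutoff at $t_n$.

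(b) The lower bound is Fact \ref{fact:lower}. For the upper bound, apply Theorem \ref{thm:lag} with $\delta=1/8$ and $t=\tmix(1/8)\le3\tmix$.
\end{proof}

\begin{Remark}\label{rem:spider}
There is no universal bound $\tav\le C(\tmix+\log n)$, so $d_*$ cannot be replaced by $\bar d$ in general. Attach $N$ paths with $k\ge2$ vertices each to a central vertex. Two walks can be coupled so that their distances to the center stay ordered. They meet when the farther one reaches the center, so $\tmix=O(k^2)$.

Let $S$ be the Shannon entropy of the $N+1$ masses carried by the paths and the center. Only rings at the center change $S$. Suppose that the center has mass $a$, a path has mass $z$, and the first vertex of that path has mass $a'$. By subadditivity of $-x\log x$, a ring of the connecting edge raises $S$ by at most
\[
a\log2+a'\log(\ee z/a')\le a\log2+a'\log k+z/k .
\]
From a uniformly random starting vertex, $\E S$ therefore grows at rate at most $(2+\log k)/k$. At time $\tav$, \eqref{eq:fannes} gives $\E S\ge\frac34\log n-1-\log k$. Thus $\tav\ge ck\log n/\log k$ when $N$ is large.
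\end{Remark}

\section{Upper bound for the expected $\epsilon$-consensus time}

For a doubly stochastic matrix $M$, let $M^*:=M-\frac1nJ$, where $J$ is the all-ones matrix. Let $\|\cdot\|_\infty$ denote the largest absolute value of an entry. Since $P_t^*$ is positive semidefinite, $\|P_t^*\|_\infty=\max_vP_t(v,v)-1/n$. The counterpart of $T(x)$ for the averaging process is therefore the stopping time
\[
\sigma(x):=\inf\{t:\|M_t^*\|_\infty\le1/x\}.
\]
For doubly stochastic $M$ and $M'$, we have $(MM')^*=M^*M'=M(M')^*=M^*(M')^*$. Hence
\begin{equation}\label{eq:submult}
\|(MM')^*\|_\infty\le\min\bigl(\|M^*\|_\infty,\ \|(M')^*\|_\infty,\ n\|M^*\|_\infty\|(M')^*\|_\infty\bigr).
\end{equation}

The next lemma uses the classical passage from a heat kernel bound to a Nash-type inequality \cite{Coulhon}.

\begin{Lemma}\label{lem:nash}
Let $5^8\le x\le4n$, let $\mu$ be a probability measure, and put $Q_s:=\|\mu_s\|_2^2$. Then
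\[
\E\bigl(Q_s1_{Q_s>x^{-3/4}}\bigr)\le x^{-s/(8T(x))}\qquad\text{for all }s\ge0 .
\]
\end{Lemma}

\begin{proof}
Write $T=T(x)$ and $\mathcal E_s:=\frac12\sum_e(\nabla_e\mu_s)^2$. The process $Q_s$ is non-increasing and has drift $-\mathcal E_s$. All entries of $P_T$ are at most $5/x$. Jensen's inequality for the spectral measure of $L$ gives
\[
5/x\ge\langle\mu_sP_T,\mu_s\rangle\ge Q_s\exp(-T\mathcal E_s/Q_s).
\]
If $Q_s>x^{-3/4}$, this yields $\mathcal E_s\ge Q_s\log(x^{1/4}/5)/T\ge Q_s\log x/(8T)$. So $Y_s:=Q_s1_{Q_s>x^{-3/4}}$ has drift at most $-Y_s\log x/(8T)$. Since $Y_0\le1$, the claim follows.
\end{proof}

\begin{Prop}\label{prop:uniform}
Let $p\ge1$, and let $n$ be large in terms of $p$. For $n^{1/p}\le x\le4n$,
\[
\E\sigma(x/2)\le200\,p\,T(x).
\]
\end{Prop}

\begin{proof}
Let $\theta:=x^{-3/4}$ and $s:=8(1+2p)T(x)$. By Lemma \ref{lem:nash}, a given row or column of $M_s$ has squared $\ell^2$ norm above $\theta$ with probability at most $x^{-2p}\le n^{-2}$. A union bound and the Cauchy--Schwarz inequality give $\PP(\|M_{2s}\|_\infty>\theta)\le2/n$.

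Let $t:=4s+T(x)$, and write $M_t=M'MM''$ with time lengths $2s$, $T(x)$ and $2s$. Condition on $M'$ and $M''$, and suppose that all their entries are at most $\theta$. Each entry of $M_t$ has the form $\mu M\eta$, where $\mu$ and $\eta$ are probability vectors bounded by $\theta$. Its conditional mean is within $1/x$ of $1/n$. By Lemma \ref{lem:bilinear}, it differs from that mean by more than $1/x$ with probability at most $2\exp(-x^{1/4})$. Therefore
\[
\PP\bigl(\sigma(x/2)>t\bigr)\le4/n+2n^2\exp(-x^{1/4})\le1/2 .
\]
By \eqref{eq:submult}, successive intervals of length $t$ give independent attempts. Thus $\E\sigma(x/2)\le2t\le200\,p\,T(x)$.
\end{proof}

With $p=1$ and $x=4n$, Proposition \ref{prop:uniform} compares the uniform mixing times of the two processes on every large graph, with no factor depending on the degree.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:consensus}]
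Constants may depend on $p$ and $\epsilon$. We first claim that
\begin{equation}\label{eq:sigma}
\E\sigma(x)\le C\,\Gamma_p\,(1+x^p/n)\qquad\text{for all }x>0 .
\end{equation}
For $x\le2n$, this follows from Proposition \ref{prop:uniform}, the definition of $\Gamma_p$, and the monotonicity of $\sigma$. For $x>2n$, the strong Markov property and \eqref{eq:submult} give
\[
\E\sigma(x)\le\lceil\log_2(x/n)\rceil\,\E\sigma(2n)\le(x/n)^p\,\E\sigma(2n),
\]
which proves \eqref{eq:sigma}.

Write $\tau_{\epsilon/2}(f)$ for the consensus time started from $f$. Since $\osc(M_t^Tf)\le2\|M_t^*\|_\infty\|f\|_1$, every deterministic $f$ satisfies
\begin{equation}\label{eq:det}
\E\tau_{\epsilon/2}(f)\le C\,\Gamma_p\,\bigl(1+\|f\|_1^p/n\bigr).
\end{equation}
For $p=1$, averaging over $f=f_0$ finishes the proof.

Let $p>1$ and $x_0:=n^{1/p}$. Split $f_0=g+h$, where $g:=f_01_{|f_0|\le x_0}$. Using the same clocks, $\tau_\epsilon(f_0)\le\tau_{\epsilon/2}(g)+\tau_{\epsilon/2}(h)$.

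{\bf The large part.} The number $N$ of non-zero entries of $h$ is binomial with mean at most $1$. By H\"older's inequality and independence,
\[
\E\|h\|_1^p\le\sum_v\E\bigl(N^{p-1}|h(v)|^p\bigr)\le n\,\E(1+N)^{p-1}\le Cn .
\]
So \eqref{eq:det} gives $\E\tau_{\epsilon/2}(h)\le C\Gamma_p$.

{\bf The small part.} Let $\sigma:=\sigma(Kx_0)$, with a constant $K$ to be chosen. For large $n$, the entries of $M_\sigma$ are at most $2/(Kx_0)$. Condition on the clocks, fix $w$, and consider
\[
Z_w:=\sum_vM_\sigma(v,w)\bigl(g(v)-\E g(v)\bigr).
\]
Its terms are independent, centered, and bounded by $c:=4/K$. Its variance is at most $\Sigma:=2x_0^{-\gamma}/K$, where $\gamma:=\min(1,p-1)$. Bennett's inequality, in the form $\PP(|Z_w|\ge z)\le2(\ee\Sigma/(cz))^{z/c}$, gives
\[
\PP(|Z_w|\ge\epsilon/4)\le2\bigl(2\ee\,x_0^{-\gamma}/\epsilon\bigr)^{K\epsilon/16}\le n^{-p-1}
\]
for a suitable $K=K(p,\epsilon)$ and all large $n$. Hence $\osc(M_\sigma^Tg)>\epsilon/2$ has probability at most $n^{-p}$. On this event we restart at time $\sigma$ and use \eqref{eq:det}, noting that $\|M_\sigma^Tg\|_1\le nx_0$. Together with \eqref{eq:sigma}, this gives
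\[
\E\tau_{\epsilon/2}(g)\le\E\sigma+n^{-p}\,C\Gamma_p(1+n^p)\le C'\Gamma_p .\qedhere
\]
\end{proof}

\section{Lower bound for the expected $\epsilon$-consensus time}

Jensen's inequality does not suffice here, since a large return probability might be caused by rare clock configurations. The next proposition rules this out.

\begin{Prop}\label{prop:lower}
There is a universal constant $C$ with the following property. Let $G$ be vertex-transitive, let $o\in V$, and let $C\le x\le4n$. Then
\[
\PP\Bigl(\max_wM_{T(x)/224}(o,w)\ge\frac1n+\frac1{2x}\Bigr)\ge\frac1{28}.
\]
\end{Prop}

\begin{proof}
Put $\mu_r:=M_r(o,\cdot)$, $t:=T(x)$ and $y:=x^{1/7}$. Note that $\max\mu_r$ is non-increasing in $r$. By transitivity,
\[
q(r):=P_r(o,o)-1/n=\|P_r^*\|_\infty .
\]
This is a positive combination of exponentials, so it is log-convex. Also $q(0)\le1$ and $q(t)=1/x$.

{\bf Case 1: $T(y)\le t/224$.} Let $\rho:=\log x/t$ and $s:=t/20$. Log-convexity gives $q(t-r)\le\ee^{\rho r}/x$ for $0\le r\le t$. Lemma \ref{lem:nash}, applied to $y$, gives
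\[
u(r):=\E\|\mu_r\|_2^2\le x^{-3/28}+\ee^{-4\rho r}.
\]
Consider $Z:=(\mu_sP_{t-s})(o)-1/n$. Then $Z\le\max\mu_s-1/n$ and $\E Z=1/x$. We have $|\nabla_eP_{t-r}(\cdot,o)|\le2q(t-r)$ and $\E\sum_e(\nabla_e\mu_r)^2=-2u'(r)$. The quadratic variation of the martingale $\nu_r(o)$ and an integration by parts therefore give
\begin{align*}
\Var Z&\le\frac2{x^2}\int_0^s\ee^{2\rho r}\bigl(-u'(r)\bigr)\dd r
\le\frac2{x^2}\Bigl(1+2\rho\int_0^s\ee^{2\rho r}u(r)\dd r\Bigr)\\
&\le\frac2{x^2}\bigl(2+x^{1/10-3/28}\bigr)\le\frac6{x^2}.
\end{align*}
So $\E Z^2\le7/x^2$, while $\E(Z1_{Z\ge1/(2x)})\ge1/(2x)$. The Cauchy--Schwarz inequality yields $\PP(Z\ge1/(2x))\ge1/28$. Since $s\ge t/224$, this case is done.

{\bf Case 2: $r:=T(y)>t/224$.} On any connected regular graph, the continuous-time walk with total jump rate $1$ has transition probabilities $O(z^{-1/2})$ at times $z\le n^2$, with a universal constant \cite[Proposition 6.18]{AF}. Our walk has total rate $\Delta/2$, so $\Delta r=O(y^2)$.

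Let $\theta:=y^{-5}$ and $N:=\lceil4y^2\rceil$. Let $\zeta$ be the first time at which at least $N$ vertices have mass above $\theta$. Set $F_s:=\sum_v\min(\mu_s(v),\theta)$, so that $F_0=\theta$. A ring raises $F_s$ by at most $\theta$, and it changes $F_s$ only if an endpoint has mass above $\theta$. Thus
\[
\E F_{r\wedge\zeta}\le\theta+\theta N\Delta r=O(1/y)\le1/2 .
\]
So $F_{r\wedge\zeta}<1$ with probability at least $1/2$. On this event, either $\zeta\le r$, or $\zeta>r$ and $\max\mu_r>\theta$.

Suppose that $\zeta\le r$, and choose a set $S$ of $N$ vertices with $\mu_\zeta\ge\theta1_S$. Let $M'$ be the matrix of the time interval $(\zeta,\zeta+r]$, and let $Y:=1_S^TM'1_S$. Given the past up to $\zeta$, the mean of $Y$ is at least $NP_r(o,o)\ge N/y$. Its variance is at most $N/4$ by Lemma \ref{lem:bilinear}. By Chebyshev's inequality, $Y\ge N/(2y)$ with conditional probability at least $3/4$. In that case
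\[
\max\mu_r\ge\max\mu_{\zeta+r}\ge\theta Y/N\ge y^{-6}/2 .
\]
Altogether, $\max\mu_r\ge y^{-6}/2=y/(2x)$ with probability at least $3/8$. Since $1/n\le4/x$ and $y$ is large, the proposition follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:consensus}]
Fix $x\in[n^{1/p},4n]$. Let each $f_0(v)$ equal $4x$ or $-4x$ with probability $\frac12(4x)^{-p}$ each, and $0$ otherwise. Then $\E|f_0(v)|^p=1$. Since $n(4x)^{-p}\le1/4$, exactly one opinion is non-zero with probability at least $\frac34n(4x)^{-p}$.

Given such a profile, $f_t=\pm4x\,M_t(o,\cdot)$ for some vertex $o$. The smallest entry of $M_t(o,\cdot)$ is at most $1/n$. By Proposition \ref{prop:lower}, $\osc f_{T(x)/224}\ge2>\epsilon$ with conditional probability at least $1/28$. Hence $\E\tau_\epsilon\ge c\,4^{-p}nx^{-p}T(x)$ for a universal $c>0$. Take the supremum over $x$.
\end{proof}

\section{Conclusions and Open questions}

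We have answered Question \ref{que} in three settings. The random walk determines the order of the $L^1$ mixing time on all bounded-degree graphs and all edge-transitive graphs. It decides cutoff whenever $\tmix\gg\log n/d_*$. Its return probabilities determine the order of $\mathcal T_{p,\epsilon}$ on all vertex-transitive graphs.

Our results do not decide cutoff when $\tmix=O(\log n/d_*)$. The results of \cite{CDSZ,YZ} show that the leading constants of the two processes can differ when the walk mixes this fast. For edge-transitive graphs with $\bar d\to\infty$ on which the walk has cutoff, is $\tav$ asymptotic to $\max(\tmix,\log_2n/\bar d)$? We also do not know whether $\tav\asymp\tmix+\log n/\bar d$ on all vertex-transitive graphs of unbounded degree.

For i.i.d.\ opinions, it remains to find a matching lower bound, or the correct replacement for $\Gamma_p$, on graphs without symmetry, and to determine the joint dependence on $G$ and $\epsilon$.

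\end{document}
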